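# The Khavinson–Liu and Chen–Hamada gradient estimates by one change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hamada found the sharp bound for the gradient of the norm of a harmonic map from the unit ball of $\mathbb R^n$ into the unit ball of $\ell_p^\nu$. Their proof rests on Liu's solution of the generalized Khavinson conjecture, which uses series of Gegenbauer polynomials. We prove both theorems directly from the Poisson formula. An elementary change of variables in a plane reduces the comparison of directions to the triangle inequality.

## 1. The theorem and its history

Let $n\ge 3$. Let $B$ and $S$ be the open unit ball and the unit sphere of $\mathbb R^n$, and let $\sigma$ be normalized area measure on $S$. Put

$$
a=\frac{n-2}{n},\qquad c_n=\frac{2\,\Gamma(\frac{n+2}{2})}{\Gamma(\frac12)\,\Gamma(\frac{n-1}{2})},
$$

$$
K(\rho)=\frac{c_n}{1-\rho^2}\int_{-1}^1\frac{|t-a\rho|\,(1-t^2)^{(n-3)/2}}{(1-2\rho t+\rho^2)^{(n-2)/2}}\,dt\qquad(0\le\rho<1).
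$$

For a map $u$ into a normed space, let $\|Du(x)\|$ be the operator norm of its derivative, and let

$$
\big|\nabla\|u\|(x)\big|=\limsup_{y\to x}\frac{\big|\,\|u(y)\|-\|u(x)\|\,\big|}{|y-x|}.
$$

**Theorem.** *Let $Y\neq\{0\}$ be a real Banach space, and let $u:B\to Y$ be harmonic with $\|u\|\le1$. Then for every $x\in B$,*

$$
\big|\nabla\|u\|(x)\big|\le\|Du(x)\|\le K(|x|).
$$

*For each $x$, equality holds throughout for some harmonic map into the open unit ball of $Y$.*

For $Y=\ell_p^\nu$ with $1<p<\infty$, this gives the main theorem of Chen and Hamada on harmonic maps [2, Theorem 2.1], including its sharpness. For $Y=\mathbb R$ it is Liu's theorem [6, Theorem 2].

### Previous work

Khavinson [4] found the sharp bound for the radial derivative of a bounded harmonic function in the ball of $\mathbb R^3$. He conjectured that the same constant bounds the whole gradient. Kresin and Maz'ya [5] formulated the conjecture in all dimensions. It was proved near the boundary by Marković [7], for $n=4$ by Kalaj [3], for $n=3$ by Melentijević [8], and in general by Liu [6].

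Chen and Hamada deduce their theorem from Liu's by duality (see also [9] for vector-valued estimates). The duality step is routine, so the difficulty lies in the scalar theorem.

Liu's is the only proof for all $n$ that I know of. It starts from integral formulas of Marković and Melentijević and shows that the best constant in the direction $\ell$ is a convex function of $x\cdot\ell$. To do so, it:

1. expands the kernel in Gegenbauer polynomials and applies their addition theorem, with a separate argument for $n=3$;
2. integrates term by term and differentiates the resulting series twice;
3. sums three new series by Gegenbauer's product formula;
4. recognizes the resulting integrand as a positive multiple of a square.

### What is new

We replace these four steps by Lemma 2, whose proof is the computation of a $2\times2$ Jacobian. It turns the directional constant into the integral of the absolute value of an affine function of $x\cdot\ell$, so convexity is immediate. The argument needs no series, special-function identities or second derivatives, and it is the same for all $n\ge3$.

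Lemma 1 is due to Marković [7] and is reproved here. Projection to a plane is used in [8], and the idea of proving convexity is Liu's. To my knowledge, Lemma 2 and formula (6) are new. Section 3, which is not needed for the Theorem, uses them to find the scalar extremals and to show that the radial direction remains extremal when the value at $x$ is prescribed.

### Facts used

Besides calculus and the Hahn–Banach theorem, we use two textbook facts.

**(P)** The real harmonic functions $v$ on $B$ with $|v|\le1$ are exactly the Poisson integrals

$$
v(x)=\int_SP(x,\zeta)f(\zeta)\,d\sigma(\zeta),\qquad P(x,\zeta)=\frac{1-|x|^2}{|\zeta-x|^n},
$$

of measurable functions $f$ with $|f|\le1$ [1, Chapter 6].

**(M)** The orthogonal projections of $\sigma$ to a line and to a plane through $0$ have the respective densities

$$
\frac{c_n}{n}(1-t^2)^{(n-3)/2}\quad(|t|<1),\qquad\qquad\frac{n-2}{2\pi}(1-|z|^2)^{(n-4)/2}\quad(|z|<1).
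$$

## 2. Proof of the Theorem

Fix $x=\rho e$, where $0\le\rho<1$ and $e\in S$. For $\ell\in S$, let $C(\ell)$ be the supremum of $\partial_\ell v(x)$ over real harmonic functions $v$ on $B$ with $|v|\le1$. Define a measure on $S$ by

$$
d\mu(\eta)=|\eta-x|^{2-n}\,d\sigma(\eta).
$$

### Step 1. The directional constant

**Lemma 1** (Marković). *The supremum $C(\ell)$ is attained, and*

$$
C(\ell)=\frac n{1-\rho^2}\int_S|(\eta-ax)\cdot\ell|\,d\mu(\eta).\tag{1}
$$

*In particular, $C(e)=K(\rho)$.*

*Proof.* For $\zeta\in S$, let $\eta\in S$ be the other endpoint of the chord from $\zeta$ through $x$. The intersecting chords theorem gives $|\zeta-x|\,|\eta-x|=1-\rho^2$, so

$$
\eta-x=-(1-\rho^2)\frac{\zeta-x}{|\zeta-x|^2}.
$$

Thus the involution $\eta\leftrightarrow\zeta$ is an inversion centred at $x$ followed by reflection in the point $x$. It scales lengths at $\eta$ by the factor $(1-\rho^2)/|\eta-x|^2$. Hence

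$$
P(x,\zeta)\,d\sigma(\zeta)=\frac{|\eta-x|^n}{(1-\rho^2)^{n-1}}\left(\frac{1-\rho^2}{|\eta-x|^2}\right)^{n-1}d\sigma(\eta)=d\mu(\eta).
$$

Also,

$$
\frac{\nabla_xP(x,\zeta)}{P(x,\zeta)}=-\frac{2x}{1-\rho^2}+n\,\frac{\zeta-x}{|\zeta-x|^2}=-\frac{n}{1-\rho^2}(\eta-ax).
$$

Writing $g(\eta)=f(\zeta)$ in (P), we obtain

$$
v(x)=\int_Sg\,d\mu,\qquad\partial_\ell v(x)=-\frac n{1-\rho^2}\int_S\big((\eta-ax)\cdot\ell\big)\,g(\eta)\,d\mu(\eta).\tag{2}
$$

Here $g$ is an arbitrary measurable function with $|g|\le1$. The derivative is largest for $g=-\operatorname{sgn}((\eta-ax)\cdot\ell)$, which gives (1). For $\ell=e$, put $t=\eta\cdot e$. Then $|\eta-x|^2=1-2\rho t+\rho^2$, and (M) gives $C(e)=K(\rho)$. ∎

### Step 2. The change of variables

For $0<k<1$ and $\theta\in\mathbb R/2\pi\mathbb Z$, put

$$
r=r(k)=\sqrt{(1-k)(1-k\rho^2)},\qquad dm=\frac{n-2}{4\pi}\,k^{(n-4)/2}\,dk\,d\theta.
$$

The next lemma says that the projection of $\mu$ to a plane through $0$ and $x$ is a mixture of *uniform* measures on circles centred along the segment $[0,x]$.

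**Lemma 2.** *Let $E$ be a two-dimensional subspace containing $x$, with orthonormal basis $\ell,\ell'$. The orthogonal projection of $\mu$ to $E$ is the image of $m$ under the injective map*

$$
(k,\theta)\longmapsto z=kx+r(k)\,\omega,\qquad\omega=\ell\cos\theta+\ell'\sin\theta.\tag{3}
$$

*Proof.* For $z\in E$, put

$$
Q=1+\rho^2-2x\cdot z=(1-|z|^2)+|z-x|^2.
$$

If $\eta\in S$ projects to $z$, then $|\eta-x|^2=Q$. By (M), the projection of $\mu$ is therefore

$$
\frac{n-2}{2\pi}\left(\frac{1-|z|^2}{Q}\right)^{(n-4)/2}\frac{dA(z)}{Q}\qquad(|z|<1),\tag{4}
$$

where $dA$ is area in $E$.

We take the quotient in parentheses as a coordinate. For $0<k<1$ and $z\in E$, expanding the squares shows that the following three equations are equivalent:

$$
1-|z|^2=kQ,\qquad(1-k)(1-|z|^2)=k|z-x|^2,\qquad|z-kx|^2=r(k)^2.
$$

By the second equation, every solution satisfies $|z|<1$ and $z\ne x$, and each such $z$ is a solution for exactly one $k\in(0,1)$. By the third, (3) is then a smooth bijection onto the punctured disc $\{|z|<1\}\setminus\{x\}$.

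We have $\partial_kz=x+r'\omega$, while $\partial_\theta z$ has length $r$ and is orthogonal to $\omega$. Since $r\omega=z-kx$ and $rr'=k\rho^2-\frac12(1+\rho^2)$, the Jacobian of (3) is

$$
r\,(x\cdot\omega+r')=(x\cdot z-k\rho^2)+\Big(k\rho^2-\frac{1+\rho^2}{2}\Big)=-\frac Q2.
$$

Thus $dA/Q=\frac12\,dk\,d\theta$, and (4) becomes $dm$. ∎

### Step 3. The radial direction is extremal

Given $\ell\in S$, apply Lemma 2 to a plane $E$ containing $e$ and $\ell$. In the coordinates (3),

$$
(\eta-ax)\cdot\ell=(z-ax)\cdot\ell=(k-a)\,x\cdot\ell+r(k)\cos\theta.\tag{5}
$$

So (1) reads

$$
\boxed{\,C(\ell)=\frac n{1-\rho^2}\,H(x\cdot\ell),\qquad H(s)=\int\big|(k-a)s+r(k)\cos\theta\big|\,dm.\,}\tag{6}
$$

The function $H$ does not depend on $\ell$. It is convex by the triangle inequality, and even by the substitution $\theta\mapsto\theta+\pi$. Since $|x\cdot\ell|\le\rho$, we get $H(x\cdot\ell)\le H(\rho)$, that is,

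$$
C(\ell)\le C(e)=K(\rho)\qquad\text{for all }\ell\in S.\tag{7}
$$

This proves the generalized Khavinson conjecture.

### Step 4. Vector values and sharpness

Let $u$ be as in the Theorem and let $\ell\in S$. Choose $\Lambda\in Y^*$ of norm one with $\Lambda(\partial_\ell u(x))=\|\partial_\ell u(x)\|$. The function $\Lambda\circ u$ is harmonic and bounded in modulus by $1$, so (7) gives $\|\partial_\ell u(x)\|\le K(\rho)$. Hence $\|Du(x)\|\le K(\rho)$. The other inequality in the Theorem follows from

$$
\big|\,\|u(y)\|-\|u(x)\|\,\big|\le\|u(y)-u(x)\|.
$$

By Lemma 1, there is a real harmonic $v_0$ with $|v_0|\le1$ and $\partial_ev_0(x)=K(\rho)>0$. It is not constant, so $|v_0|<1$ by the maximum principle. Take $u=v_0y_0$, where $y_0\in Y$ is a unit vector. Then $\|u\|=|v_0|$, and whether or not $v_0(x)=0$,

$$
\big|\nabla\|u\|(x)\big|=|\nabla v_0(x)|\ge K(\rho).
$$

So equality holds throughout, and the Theorem is proved. ∎

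## 3. Two further consequences

**Corollary.** *Let $x=\rho e$ with $0<\rho<1$ and $e\in S$. Let $v$ be real and harmonic on $B$ with $|v|\le1$.*

*(a) Equality $|\nabla v(x)|=K(\rho)$ holds only for $v=\pm v_0$.*

*(b) There is a real harmonic $w$ on $B$ with $|w|\le1$ such that $w(x)=v(x)$ and $|\partial_ew(x)|\ge|\nabla v(x)|$. Thus the sharp bounds for the gradient and for the radial derivative coincide for every prescribed value of $v(x)$.*

*Proof.* Choose $\ell\in S$ with $\partial_\ell v(x)=|\nabla v(x)|$, and let $g$ correspond to $v$ as in (2).

(a) On the set $\{|r\cos\theta|<|k-a|\rho\}$, which has positive $m$-measure, the two numbers $r\cos\theta\pm(k-a)\rho$ have opposite signs. The triangle inequality in Step 3 is therefore strict, and $H(s)<H(\rho)$ for $|s|<\rho$. So equality forces $\ell=\pm e$. Then (2) forces $g=\mp\operatorname{sgn}(\eta\cdot e-a\rho)$ almost everywhere, which means $v=\pm v_0$.

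(b) Let $E$ be a two-dimensional subspace containing $e$ and $\ell$. Averaging $g$ over the orthogonal maps that fix $E$ pointwise changes neither integral in (2). The averaged function depends only on the projection $z$, so it equals some $G(k,\theta)$ with $|G|\le1$ in the coordinates (3). By (2), (5) and Lemma 2, we have $v(x)=\int G\,dm$ and $\partial_\ell v(x)=L(x\cdot\ell)$, where

$$
L(s)=-\frac n{1-\rho^2}\int\big((k-a)s+r\cos\theta\big)\,G\,dm.
$$

Since $L$ is affine, $L(\varepsilon\rho)\ge L(x\cdot\ell)$ for some $\varepsilon\in\{1,-1\}$.

Now use the coordinates (3) for an orthonormal basis of $E$ whose first vector is $\varepsilon e$. Let $w$ be the harmonic function whose datum in (2) is the same function $G(k,\theta)$ in these new coordinates. Then $|w|\le1$, and

$$
w(x)=\int G\,dm=v(x),\qquad\varepsilon\,\partial_ew(x)=L(\varepsilon\rho)\ge|\nabla v(x)|.
$$

∎
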